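\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Om}{\Omega}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf The critical Dirichlet problem on dumbbells and trees of balls:\\
Nonexistence far from star-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We ask which bounded domains $\Om\subset\R^n$, $n\ge3$, carry no solution of
\[
-\Delta u=u^p,\quad u>0\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,\qquad p\ge\tfrac{n+2}{n-2}.
\]
We prove that there is no solution in any solid of revolution whose cross sections are balls. This covers dumbbells with any number of chambers and with necks of any length and width. The same holds, without symmetry, for domains swept out by a tree of inscribed balls, and this nonexistence is stable under $C^1$ perturbations. It follows that every bounded domain has a smooth subdomain of almost full measure without solutions. For rounded unions of balls we obtain a converse of the Bahri--Coron theorem. The proofs use no integral identity. They compare a solution with its Kelvin transforms in spheres whose centres travel through the domain.

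\medskip
\noindent{\bf Key Words:} Critical Sobolev exponent, Pohozaev obstruction, dumbbell domains, moving spheres.

\noindent{\bf AMS subject classification:} 35J61, 35B33, 35B50, 35A01.

\tableofcontents

\section{Introduction and statement of the results}

In 1965 S.\,I.~Pohozaev \cite{Po} discovered that the solvability of
\[
(\mathcal P_p)\qquad -\Delta u=u^p,\quad u>0\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\]
on a bounded domain $\Om\subset\R^n$, $n\ge3$, changes at the exponent $p_*:=\frac{n+2}{n-2}$. For $1<p<p_*$ there is always a solution. For $p\ge p_*$ there is none if $\Om$ is star-shaped, whereas an annulus has one for every $p>1$ \cite{KW}. It has been asked ever since how far the nonexistence theorem extends beyond star-shaped domains; see the survey of H.~Brezis \cite{Br}. One limit is set by the following theorem.

\medskip
\noindent{\bf Theorem A \cite{BC}} {\it Let $\Om$ be a smooth bounded domain with $H_d(\Om;\mathbb Z_2)\ne0$ for some $d\ge1$. Then $(\mathcal P_{p_*})$ has a solution.}
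\medskip

Contractibility does not imply nonexistence either, by the examples of Dancer \cite{Da1}, Ding \cite{Di} and Passaseo \cite{Pa}.

Much less is known in the opposite direction. At the critical exponent, Carpio Rodr\'iguez, Comte and Lewandowski \cite{CCL} constructed, for $n\ge5$, domains which are not star-shaped and have no solution below a prescribed energy. Dancer \cite{Da2} proved nonexistence in nearly star-shaped domains. He also showed that being conformal to a star-shaped domain does not characterize nonexistence. For $p>p_*$ the Pohozaev identity has some slack, which allows more general domains; see \cite{DZ,Sc,MM}. In this range Molle and Passaseo obtained the following result.

\medskip
\noindent{\bf Theorem B \cite{MP1}} {\it Let $\gamma$ be a compact embedded $C^3$ arc and let $p>p_*$. There is $\bar\e=\bar\e(\gamma,p)>0$ such that, for $\e<\bar\e$, the Dirichlet problem for $-\Delta u=|u|^{p-1}u$ has only the zero solution in the union of the discs of radius $\e$ normal to $\gamma$.}
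\medskip

The proof of Theorem B needs both the strict inequality $p>p_*$ and the thinness of the tube. To our knowledge, the question has remained open at the critical exponent even for the classical dumbbell, two balls joined by a long cylinder.

In this paper we settle it for two large classes of domains, for all $p\ge p_*$ at once. We consider more generally
\[
(\mathcal P)\qquad -\Delta u=f(u),\quad u>0\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om .
\]
Solutions are understood in $C^2(\Om)\cap C(\ov\Om)$, and no bound on their energy is imposed. Balls are open. We use the following assumptions.

\smallskip
\noindent{\bf (H1)}: $f:[0,\infty)\to\R$ is locally Lipschitz and $s\mapsto f(s)/s^{p_*}$ is nondecreasing on $(0,\infty)$.

\smallskip
\noindent{\bf (H2)}: There is a straight line such that every nonempty section of $\Om$ by a hyperplane orthogonal to the line is an $(n-1)$-dimensional ball centred on the line.
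\smallskip

Assumption (H1) holds for $f(s)=s^p-\lambda s$ with $p\ge p_*$ and $\lambda\ge0$. Our first result covers dumbbells of revolution.

\begin{thm}\label{t:rev}
Let $n\ge3$, let $f$ satisfy (H1), and let $\Om\subset\R^n$ be a bounded domain satisfying (H2). Then $(\mathcal P)$ has no solution.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The radius of the sections is arbitrary. It may have jumps and infinitely many local extrema.
\item Assumption (H2) cannot be weakened to rotational symmetry and contractibility. A spherical shell from which a narrow cone has been removed carries solutions; see \cite{Pa} and the introduction of \cite{MP2}.
\end{enumerate}
\end{rem}

The second class involves no symmetry. A \emph{tree} is a finite connected graph without cycles, regarded as a compact topological space. A family of balls is \emph{continuous} if its centres and radii are.

\begin{df}\label{d:tree}
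A bounded domain $\Om$ is a \emph{tree of balls} if there are a tree $T$, a continuous family of balls $B_t\subset\Om$, $t\in T$, and a continuous map $\pi:\Om\to T$ such that $x\in\ov{B_{\pi(x)}}$ for every $x\in\Om$.
\end{df}

For example, the $r$-neighbourhood of a compact embedded arc is a tree of balls whenever the nearest point projection $\pi$ is single valued on it. No further smallness of $r$ is needed.

\begin{thm}\label{t:tree}
Let $n\ge3$ and let $\Om\subset\R^n$ be a tree of balls.
\begin{enumerate}
\item[(i)] For every $f$ satisfying (H1), $(\mathcal P)$ has no solution in $\Om$.
\item[(ii)] If $\Om$ is of class $C^1$, there is $\eta=\eta(\Om)>0$ such that the same is true in $\Psi(\Om)$ for every $C^1$ diffeomorphism $\Psi$ of $\R^n$ with $\|\Psi-\mathrm{id}\|_{C^1}\le\eta$.
\end{enumerate}
\end{thm}

Trees of balls can fill up any domain. Hence no domain is far, in measure, from a domain without solutions.

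\begin{thm}\label{t:dense}
Let $n\ge3$, let $D\subset\R^n$ be any bounded domain and let $\e>0$. There is a smooth domain $\Om$ with $\ov\Om\subset D$ and $|D\setminus\Om|<\e$ such that $(\mathcal P_p)$ has no solution for any $p\ge p_*$, neither in $\Om$ nor in any domain sufficiently $C^1$-close to $\Om$.
\end{thm}

For our last result, let $B_1,\dots,B_N$ be balls satisfying

\smallskip
\noindent{\bf (H3)}: No point lies in three of the closed balls, no two balls are externally tangent, and $\bigcup_iB_i$ is connected.
\smallskip

Let $G$ be the graph with vertices $1,\dots,N$ in which $i$ and $j$ are joined when $B_i\cap B_j\ne\emptyset$. For small $\delta>0$ let $\Om_\delta$ be the smooth domain obtained from $\bigcup_iB_i$ by rounding the creases as in \eqref{e:round}. In this class the condition of Theorem A is also necessary.

\begin{thm}\label{t:iff}
Let $n\ge3$, assume (H3), and let $\delta>0$ be small. Then $(\mathcal P_{p_*})$ has a solution in $\Om_\delta$ if and only if $G$ contains a cycle, that is, if and only if $\Om_\delta$ is not contractible.
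\end{thm}

All these results concern positive solutions only, while Theorem B also excludes sign-changing ones. We do not obtain a characterization of all domains without solutions.

We now comment on the proofs. They belong to the reflection method of Alexandrov, Serrin and Gidas--Ni--Nirenberg \cite{GNN}, in the form of moving spheres \cite{CL,LZ}. We use the maximum principle in sets of small measure as Berestycki and Nirenberg do in \cite{BN}. The closest precedent is the work of Reichel and Zou \cite{RZ}, who recover Pohozaev's theorem for positive solutions by shrinking \emph{concentric} spheres in a star-shaped domain.

Here the centre of the sphere moves, and we invert only those components of $\Om\setminus\ov B$ which the ball $B$ has left behind. If $B$ is inscribed in $\Om$, the inversion sends them into $B\subset\Om$, however large and winding they are. So the comparison between a solution and its Kelvin transform can be carried through a neck. At the end it holds on the whole exterior of an arbitrarily small ball, which is absurd. Under (H2) inscribed balls do not suffice and the sweep may branch infinitely often. There we consider instead a smallest region in which the comparison fails.

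Section 2 introduces the regions, called caps, on which the comparison is made. Section 3 constructs the families of caps that we need, and Section 4 derives the four theorems. Two constructions with balls are deferred to the appendix.

\section{Inversions and caps}

In this section and the next, $\Om$ is a bounded domain, $f$ satisfies (H1), and $u$ is a solution of $(\mathcal P)$. We extend $u$ by zero to a continuous function on $\R^n$, and we let $L>0$ be a Lipschitz constant of $f$ on $[0,\max u]$.

For a ball $B=B(c,R)$ and $|y-c|\ge R$ we set
\[
\sigma_B(y):=c+R^2\frac{y-c}{|y-c|^2},\qquad
u_B(y):=\Big(\frac{R}{|y-c|}\Big)^{n-2}u(\sigma_B(y)).
\]
Then $u_B$ is continuous, $0\le u_B\le\max u$, and $u_B=u$ on $\partial B$. Moreover, for fixed $c\in\R^n$ and $y\in\Om\setminus\{c\}$,
\begin{equation}\label{e:small}
u_{B(c,R)}(y)\le\Big(\frac{R}{|y-c|}\Big)^{n-2}\max u<u(y)\qquad\text{for all small }R.
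\end{equation}

Let $y\notin\ov B$ with $\sigma_B(y)\in\Om$, and put $\theta:=(R/|y-c|)^{n-2}\in(0,1)$. The formula for the Laplacian of a Kelvin transform and (H1) give
\begin{equation}\label{e:super}
-\Delta u_B(y)=\theta^{p_*}f\big(u_B(y)/\theta\big)\ge f(u_B(y)).
\end{equation}

\begin{df}
A \emph{cap} is a pair $(B,C)$, where $B$ is a ball and
\begin{enumerate}
\item[(C1)] $C$ is a union, possibly empty, of connected components of $\Om\setminus\ov B$;
\item[(C2)] $\sigma_B(C)\subset\Om$;
\item[(C3)] each component of $C$ has a boundary point $y\in\partial\Om$ with $\sigma_B(y)\in\Om$.
\end{enumerate}
The cap is \emph{good} if $u\le u_B$ in $C$, and \emph{bad} otherwise.
\end{df}

A union of good caps with the same ball is a good cap.

\begin{lem}\label{l:dich}
There is $\kappa>0$, depending only on $n$ and $L$, such that for every cap $(B,C)$:
\begin{enumerate}
\item[(i)] if it is bad, then $|\{y\in C:u(y)>u_B(y)\}|\ge\kappa$;
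\item[(ii)] if it is good, then $u<u_B$ in $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w:=u-u_B$. By (C2) and \eqref{e:super},
\begin{equation}\label{e:w}
-\Delta w\le f(u)-f(u_B)\le L|w|\quad\text{in }C.
\end{equation}
By (C1) we have $\partial C\subset\partial\Om\cup\partial B$, so $w\le0$ on $\partial C$.

(i) Let $E:=\{y\in C:w(y)>0\}$, a nonempty open set. For $\e>0$ the function $w_\e:=(w-\e)^+$ has compact support in $E$. Let $S$ be the Sobolev constant. The H\"older and Sobolev inequalities, and \eqref{e:w} tested with $w_\e$, yield
\[
S|E|^{-2/n}\|w_\e\|_{L^2(E)}^2\le\int_E|\nabla w_\e|^2\le L\,\|w\|_{L^2(E)}\|w_\e\|_{L^2(E)}.
\]
Letting $\e\to0$ we find $|E|\ge\kappa:=(S/L)^{n/2}$.

(ii) The function $v:=-w\ge0$ satisfies $-\Delta v+Lv\ge0$. By the strong maximum principle, on each component of $C$ it is either positive or identically zero. The second case is excluded, because $v(y)=u_B(y)>0$ at the boundary point $y$ given by (C3).
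\end{proof}

We say that caps $(B_j,C_j)$ \emph{converge} to a cap $(B,C)$ if the centres and radii converge and $\mathbf 1_{C_j}\to\mathbf 1_C$ almost everywhere.

\begin{pro}\label{p:cont}
Let $(B_j,C_j)$ converge to $(B,C)$. Then, for all large $j$, $(B_j,C_j)$ is good if and only if $(B,C)$ is good. In particular, along a continuous path of caps either all caps are good or all are bad.
\end{pro}

\begin{proof}
For $y\notin\ov B$ we have $u_{B_j}(y)\to u_B(y)$. Assume that $(B,C)$ is good, and let $E_j:=\{y\in C_j:u>u_{B_j}\}$. Almost every $y\notin C$ lies outside $C_j$ for large $j$. By Lemma \ref{l:dich}(ii), every $y\in C$ lies outside $E_j$ for large $j$. Hence $|E_j|\to0$ by dominated convergence, and $(B_j,C_j)$ is good for large $j$ by Lemma \ref{l:dich}(i).

Conversely, if infinitely many $(B_j,C_j)$ are good, then $u\le u_B$ almost everywhere in $C$. By continuity this holds everywhere in $C$.
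\end{proof}

\section{Sweeping the domain with spheres}

\subsection{The case of a solid of revolution}

Assume (H2). After a rigid motion,
\[
\Om=\{(t,z)\in J\times\R^{n-1}:\ |z|^2<\phi(t)\},
\]
where $J$ is a bounded open interval and $\phi:J\to(0,\infty)$ is bounded. Since $\Om$ is open, $\phi$ is lower semicontinuous.

We only use balls $B$ with centre $(c,0)$, where $c\in\ov J$. If $R$ is the radius, the \emph{profile} of $B$ is $\beta(t):=R^2-(t-c)^2$. Thus $B=\{|z|^2<\beta(t)\}$, and the set $\{t\in J:\phi(t)>\beta(t)\}$ is open.

\begin{df}
A pair $(B,I)$ is \emph{admissible} if $I$ is a connected component of $\{t\in J:\phi(t)>\beta(t)\}$ and
\begin{equation}\label{e:adm}
\beta\le\phi\quad\text{on the interior $H$ of the convex hull of } I\cup\{c\}.
\end{equation}
For such a pair we define a region and a \emph{size} by
\[
C(B,I):=\{(t,z)\in\Om\setminus\ov B:\ t\in I\},\qquad \mu(B,I):=\int_I(\phi-\beta)\,dt .
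\]
\end{df}

Note that $I\subset H\subset J$ and $c\in\ov H$. Letting $t\to c$ in \eqref{e:adm} gives
\begin{equation}\label{e:Rbound}
R^2\le\sup\phi .
\end{equation}

\begin{lem}\label{l:iscap}
If $(B,I)$ is admissible, then $(B,C(B,I))$ is a cap.
\end{lem}

\begin{proof}
Every point $(t,z)\in\Om\setminus\ov B$ satisfies $\beta(t)<|z|^2<\phi(t)$. So $t$ lies in one of the components of $\{\phi>\beta\}$, which are open. This gives (C1).

Let $y=(t,z)\notin\ov B$ with $t\in I$, and write $\sigma_B(y)=(t',z')$. This point lies in $B$ and on the open segment from $(c,0)$ to $y$. Hence $t'\in H$ and $|z'|^2<\beta(t')\le\phi(t')$, so that $\sigma_B(y)\in\Om$. This gives (C2).

Finally, start from a point $(t,z)\in C(B,I)$ and increase $|z|$ along a ray until $|z|^2=\phi(t)$. The path stays in $C(B,I)$ and ends at a point $y\in\partial\Om\setminus\ov B$ with first coordinate in $I$. We have just seen that $\sigma_B(y)\in\Om$, and (C3) follows.
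\end{proof}

We call an admissible pair good or bad according as its cap is. The next lemma shows that the size can always be decreased. If the centre lies in $I$ we inflate the ball. Otherwise we move the centre towards $I$, keeping the sphere in contact with $\partial\Om$.

\begin{lem}\label{l:shrink}
Let $(B,I)$ be admissible and let $s\in I$. For small $\e>0$ there are admissible pairs $(B_\e,I_\e)$ such that $s\in I_\e$, $\mu(B_\e,I_\e)<\mu(B,I)$, and $B_\e\to B$ as $\e\to0$.
\end{lem}

\begin{proof}
We construct profiles $\beta_\e$ converging uniformly to $\beta$ on $J$. Then $\beta_\e(s)<\phi(s)$ for small $\e$, and we let $I_\e$ be the component of $\{\phi>\beta_\e\}$ containing $s$. It is enough to check that $(B_\e,I_\e)$ is admissible and that $\beta_\e>\beta$ on $I_\e$. Indeed, the last property gives $I_\e\subset I$ and the strict inequality between the sizes. Write $I=(a,b)$.

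\smallskip
{\it Case 1: $c\in I$.} Put $\beta_\e:=\beta+\e$. By lower semicontinuity, $\phi-\beta$ has a positive minimum on the closed segment between $s$ and $c$. Hence $c\in I_\e$ for small $\e$, and $(B_\e,I_\e)$ is admissible.

\smallskip
{\it Case 2: $c\notin I$.} Replacing $t$ by $-t$ if necessary, we may assume $c\ge b$. Put
\[
g(t):=t+\frac{\phi(t)-\beta(t)}{2\e},\qquad
\tau:=\min\Big\{b,\ \inf_{s\le t<b}g(t)\Big\},\qquad
\beta_\e(t):=\beta(t)+2\e(\tau-t).
\]
Since $g(t)>t$ on $[s,b)$, we have $s\le\tau\le b$. Thus $\beta_\e\to\beta$ uniformly on $J$. For small $\e$, $\beta_\e$ is the profile of the ball $B_\e$ with centre $(c-\e,0)$ and squared radius $R^2+2\e(\tau-c)+\e^2$, and $c-\e>s$.

On $[s,b)$ we have $\tau\le g$, which means $\beta_\e\le\phi$. On $[b,c)$ we have $\beta_\e\le\beta\le\phi$, by $\tau\le b$ and \eqref{e:adm}. The convex hull of $I_\e\cup\{c-\e\}$ is contained in $I_\e\cup[s,c)$. Therefore $(B_\e,I_\e)$ is admissible.

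It remains to show that $I_\e\subset(-\infty,\tau)$, for then $\beta_\e>\beta$ on $I_\e$.
\begin{itemize}
\item Let $\tau=b$. Either $b\notin J$, or $\beta_\e(b)=\beta(b)\ge\phi(b)$. In both cases $b\notin I_\e$.
\item Let $\tau<b$. Since $g$ is lower semicontinuous and $g(t)>t$, the infimum of $g$ on $[s,b)$ is attained at some $t_0\in[s,\tau)$. There $\beta_\e(t_0)=\phi(t_0)$, so $t_0\notin I_\e$.
\end{itemize}
In each case the interval $I_\e$ contains $s$ and omits a point of $[s,\tau]$. Hence it lies to the left of $\tau$.
\end{proof}

\subsection{The case of a tree}

We now drop (H2). We say that a ball $B$ is \emph{reflecting} for $\Om$ if
\[
\sigma_B(\ov\Om\setminus\ov B)\subset\Om .
\]
Every ball contained in $\Om$ is reflecting.

If $B$ is reflecting, then every union $C$ of components of $\Om\setminus\ov B$ defines a cap. Indeed (C2) is clear. For (C3), take a point in the closure of a component at maximal distance from the centre of $B$. It is a boundary point of the component and lies outside $\ov B$, so it belongs to $\partial\Om$.

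\subsubsection{Propagation along the edges}

\begin{pro}\label{p:tree}
Let $T$ be a tree with a distinguished vertex $o$, and let $(B_t)_{t\in T}$ be a continuous family of reflecting balls. Let $\pi:\Om\to T$ be a continuous map with $x\in\ov{B_{\pi(x)}}$ for all $x\in\Om$. Then the cap $(B_o,\Om\setminus\ov{B_o})$ is good.
\end{pro}

\begin{proof}
We regard $o$ as the root. For a vertex $v$, let $T_v$ be the set of points of $T$ whose path to $o$ contains $v$, and put $C_v:=\pi^{-1}(T_v)\setminus\ov{B_v}$.

Let $e=[v,w]$ be an edge, with $w$ closer to the root. For $t\in e$ put
\[
A_t:=T_v\cup[v,t],\qquad C^e_t:=\pi^{-1}(A_t)\setminus\ov{B_t}.
\]
The set $A_t$ is closed in $T$, the set $A_t\setminus\{t\}$ is open in $T$, and $\pi^{-1}(t)\subset\ov{B_t}$. Hence $C^e_t$ is both open and closed in $\Om\setminus\ov{B_t}$. So $(B_t,C^e_t)$ is a cap.

These caps depend continuously on $t\in e$. To see this, fix $t$ and $x\in\Om\setminus\partial B_t$, and let $t'\in e$ be close to $t$. If $x\in B_t$, then $x\in B_{t'}$ and $x$ belongs to neither cap. If $x\notin\ov{B_t}$, then $x\notin\ov{B_{t'}}$ and $\pi(x)\ne t$, so that $\pi(x)\in A_{t'}$ if and only if $\pi(x)\in A_t$. Since $\partial B_t$ is a null set, continuity follows.

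We have $C^e_v=C_v$. By Proposition \ref{p:cont}, if $(B_v,C_v)$ is good, then so is $(B_w,C^e_w)$.

For any vertex $w$, the set $C_w$ is the union of the sets $C^e_w$ over the edges $e$ that lead from $w$ away from the root. If there is no such edge, $C_w$ is empty and its cap is good. By induction towards the root, all the caps $(B_w,C_w)$ are good. Finally, $C_o=\Om\setminus\ov{B_o}$.
\end{proof}

\subsubsection{Balls that protrude from the domain}

After a perturbation of the domain, the balls $B_t$ have to be enlarged in order to contain the fibres of $\pi$. They remain reflecting.

\begin{lem}\label{l:perturb}
Let $\Om$ be of class $C^1$, let $T$ be a tree, and let $B(c_t,r_t)\subset\Om$, $t\in T$, be a continuous family of balls. There are $0<\eta\le d$ with the following property. If $\Psi$ is a $C^1$ diffeomorphism of $\R^n$ with $\|\Psi-\mathrm{id}\|_{C^1}\le\eta$, then $B(c_t,R)$ is reflecting for $\Psi(\Om)$ for all $t\in T$ and all $0<R\le r_t+d$.
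\end{lem}

\begin{proof}
Let $\nu$ be the outer unit normal of $\Om$. If $x\in\partial\Om$ and $|x-c_t|\le r_t$, the inscribed ball touches $\partial\Om$ at $x$, so $\nu(x)=(x-c_t)/r_t$. By compactness there is $0<d\le\frac12\min_tr_t$ such that
\[
\nu(x)\cdot(x-c_t)\ge\tfrac12|x-c_t|\qquad\text{whenever }x\in\partial\Om,\ |x-c_t|\le r_t+8d .
\]
Let $\Om':=\Psi(\Om)$ have outer unit normal $\nu'$. If $\eta\le d$ is small enough, then for all $t\in T$ we have $B(c_t,r_t-d)\subset\Om'$ and
\begin{equation}\label{e:trans}
\nu'(x)\cdot(x-c_t)>0\qquad\text{whenever }x\in\partial\Om',\ |x-c_t|\le r_t+7d .
\end{equation}

Let $B=B(c_t,R)$ with $R\le r_t+d$, and let $y\in\ov{\Om'}\setminus\ov B$. If $|y-c_t|>r_t+7d$, then
\[
|\sigma_B(y)-c_t|<\frac{(r_t+d)^2}{r_t+7d}\le r_t-d,
\]
because $d\le r_t/2$. Hence $\sigma_B(y)\in\Om'$.

Suppose now that $|y-c_t|\le r_t+7d$. By \eqref{e:trans}, whenever the segment from $c_t\in\Om'$ to $y$ meets $\partial\Om'$, it does so transversally and in the outward direction. So it cannot return to $\ov{\Om'}$ after leaving it. As $y\in\ov{\Om'}$, the half-open segment $[c_t,y)$ lies in $\Om'$. This segment contains $\sigma_B(y)$.
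\end{proof}

\section{Proof of the main results}

\begin{proof}[\bf Proof of Theorem \ref{t:rev}]
Assume that $u$ is a solution, and use the notation of Subsection 3.1. Let $c_0$ be the midpoint of $J$ and put
\[
\mu_0:=\int_J\big(\phi(t)+(t-c_0)^2\big)\,dt=\min_{c\in\R}\int_J\big(\phi(t)+(t-c)^2\big)\,dt .
\]
Let $B$ have centre $(c_0,0)$ and a small radius $R$. Then $\ov B\subset\Om$, so $(B,J)$ is admissible, and its size is $\mu_0-R^2|J|$. This pair is bad by \eqref{e:small}. Therefore
\begin{equation}\label{e:mustar}
\mu_*:=\inf\{\mu(B,I):\ (B,I)\text{ is admissible and bad}\}<\mu_0 .
\end{equation}

{\it Step 1: every admissible pair $(B,I)$ with $\mu(B,I)\le\mu_*$ is good.}
Let $y=(s,z)\in C(B,I)$, and let $(B_\e,I_\e)$ be given by Lemma \ref{l:shrink}. These pairs have size less than $\mu_*$, so they are good. For small $\e$ we have $y\in C(B_\e,I_\e)$, hence $u(y)\le u_{B_\e}(y)$. Letting $\e\to0$ gives $u(y)\le u_B(y)$.

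\smallskip
{\it Step 2: the limit of a minimizing sequence.}
Let $(B_j,I_j)$ be bad admissible pairs whose sizes tend to $\mu_*$. Write $I_j=(a_j,b_j)$, and let $c_j$, $R_j$, $\beta_j$ describe $B_j$. By \eqref{e:Rbound} we may assume that $(a_j,b_j,c_j,R_j)\to(a,b,c,R)$, with $a,b,c\in\ov J$ and $R\ge0$. Then $\beta_j\to\beta:=R^2-(t-c)^2$ uniformly on $J$, and
\begin{equation}\label{e:limsize}
\int_a^b(\phi-\beta)\,dt=\mu_* .
\end{equation}
By Lemma \ref{l:dich}(i) we have $|C(B_j,I_j)|\ge\kappa$, so $a<b$.

If $a\in J$, then $a_j\in J$ for large $j$, and so $\phi(a_j)\le\beta_j(a_j)$. The same applies to $b$. By lower semicontinuity,
\begin{equation}\label{e:ends}
0<\phi(t)\le\beta(t)\le R^2\qquad\text{for }t\in\{a,b\}\cap J .
\end{equation}
If $R=0$, then \eqref{e:ends} forces $(a,b)=J$, and \eqref{e:limsize} gives $\mu_*\ge\mu_0$. This contradicts \eqref{e:mustar}. Hence $R>0$, and $\beta$ is the profile of a ball $B$.

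\smallskip
{\it Step 3: conclusion.}
Let $H$ be the interior of the convex hull of $(a,b)\cup\{c\}$. Each point of $H$ lies in the interior of the convex hull of $I_j\cup\{c_j\}$ for large $j$. Thus $\beta\le\phi$ on $H$.

Let $I$ be a component of $\{t\in(a,b):\phi(t)>\beta(t)\}$. By \eqref{e:ends} it is also a component of $\{t\in J:\phi(t)>\beta(t)\}$, so $(B,I)$ is admissible. Since $\phi-\beta\ge0$ on $(a,b)$, its size is at most $\mu_*$ by \eqref{e:limsize}. By Step 1 it is good.

The union of the regions $C(B,I)$ over all such $I$ is
\[
C:=\{(t,z)\in\Om\setminus\ov B:\ a<t<b\},
\]
so $(B,C)$ is a good cap. The indicator functions of $C(B_j,I_j)$ converge to that of $C$ outside the null set $\partial B\cup\{t=a\}\cup\{t=b\}$. By Proposition \ref{p:cont}, $(B_j,I_j)$ is good for large $j$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:tree}]
Let $T$, $\pi$ and $B_t=B(c_t,r_t)$ be as in Definition \ref{d:tree}, and fix a vertex $o$ of $T$.

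(i) Assume that $u$ is a solution. The balls $B_t$ are inscribed, hence reflecting. By Proposition \ref{p:tree} the cap $(B_o,\Om\setminus\ov{B_o})$ is good. The balls $B(c_o,R)$ with $0<R\le r_o$ are also reflecting, so
\[
R\longmapsto\big(B(c_o,R),\ \Om\setminus\ov{B(c_o,R)}\big)
\]
is a continuous path of caps. By Proposition \ref{p:cont} they are all good. This contradicts \eqref{e:small}.

(ii) Take $\eta$ and $d$ from Lemma \ref{l:perturb}. On $\Psi(\Om)$ use the map $\pi':=\pi\circ\Psi^{-1}$ and the balls $B'_t:=B(c_t,r_t+d)$. Since $\Psi$ moves points by at most $d$, we have $x\in\ov{B'_{\pi'(x)}}$ for all $x\in\Psi(\Om)$. By Lemma \ref{l:perturb}, the balls $B'_t$ are reflecting for $\Psi(\Om)$, and so are the balls $B(c_o,R)$ with $0<R\le r_o+d$. The argument of (i) now applies without change.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:dense}]
By Lemma \ref{l:chain} there are balls satisfying (H3), with closures in $D$, whose graph is a path and whose union covers $D$ up to a set of measure less than $\e$. By Lemma \ref{l:round}, for small $\delta$ the domain $\Om:=\Om_\delta$ is a smooth tree of balls which contains this union, and $\ov\Om\subset D$. We apply Theorem \ref{t:tree} with $f(s)=s^p$. The constant $\eta$ does not depend on $p$.
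\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:iff}]
The graph $G$ is connected by (H3). If it has no cycle, then $\Om_\delta$ is a tree of balls by Lemma \ref{l:round}, and there is no solution by Theorem \ref{t:tree}. Moving each $x$ along a segment to the centre of $B_{\pi(x)}$ deforms the identity of $\Om_\delta$ into a map which factors through the tree $G$. So $\Om_\delta$ is contractible.

If $G$ has a cycle, then $H_1(\Om_\delta;\mathbb Z_2)\ne0$ by Lemma \ref{l:round}. So $\Om_\delta$ is not contractible, and Theorem A provides a solution.
\end{proof}

\section{Appendix}

\subsection{Rounding a union of balls}

Let the balls $B_i=B(c_i,R_i)$ satisfy (H3), and put $q_i(x):=R_i^2-|x-c_i|^2$. Fix a smooth even convex function $\psi:\R\to\R$ with $\psi(s)=|s|$ for $|s|\ge1$. For an edge $ij$ of $G$ define the smoothed maximum
\[
M_{ij}:=\frac{q_i+q_j}{2}+\frac\delta2\,\psi\Big(\frac{q_i-q_j}{\delta}\Big).
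\]
Since $|s|\le\psi(s)\le\max(1,|s|)$, we have
\begin{equation}\label{e:M}
0\le M_{ij}-\max(q_i,q_j)\le\frac\delta2,\qquad M_{ij}=\max(q_i,q_j)\ \text{ where }|q_i-q_j|\ge\delta .
\end{equation}
The rounded union is
\begin{equation}\label{e:round}
\Om_\delta:=\bigcup_iB_i\ \cup\bigcup_{ij\text{ edge of }G}\{M_{ij}>0\}.
\end{equation}
Consider the closed balls $K_i:=\{q_i\ge-2\delta\}$. By (H3) we can take $\delta$ so small that no three of them meet, and that two of them meet only if $ij$ is an edge of $G$.

\begin{lem}\label{l:round}
For such $\delta$, the set $\Om_\delta$ is a smooth domain and $\bigcup_iB_i\subset\Om_\delta\subset\bigcup_i\operatorname{int}K_i$. There are a continuous family of balls $B_t\subset\Om_\delta$, $t\in G$, and a continuous map $\pi:\Om_\delta\to G$ with $x\in B_{\pi(x)}$ for all $x\in\Om_\delta$. If $G$ has a cycle, then $H_1(\Om_\delta;\mathbb Z_2)\ne0$.
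\end{lem}

\begin{proof}
If $M_{ij}(x)>0$, then $\max(q_i,q_j)(x)>-\delta/2$ by \eqref{e:M}. This gives the inclusions. It also shows that
\begin{equation}\label{e:far}
M_{ij}(x)>0,\ \ x\notin K_j\quad\Longrightarrow\quad q_i(x)-q_j(x)>\delta\ \text{ and }\ M_{ij}(x)=q_i(x).
\end{equation}
Each point of $\ov{\Om_\delta}$ lies in one or two of the $K_k$, and it has a neighbourhood $V$ meeting none of the others. By \eqref{e:far}, either $\Om_\delta\cap V=B_i\cap V$ for a vertex $i$, or $\Om_\delta\cap V=\{M_{ij}>0\}\cap V$ for an edge $ij$.

Parametrize the edge $ij$ by $s\in[-1,1]$, with $s=1$ at $i$ and $s=-1$ at $j$. Put
\[
q_{ij,s}:=\frac{1+\psi'(s)}2\,q_i+\frac{1-\psi'(s)}2\,q_j+\frac\delta2\big(\psi(s)-s\psi'(s)\big).
\]
Then $q_{ij,1}=q_i$ and $q_{ij,-1}=q_j$. The function $q_{ij,s}+|x|^2$ is affine. Moreover $q_{ij,s}>0$ on $B_i\cap B_j$, because $|\psi'|\le1$ and $\psi(s)\ge|s|$. Hence the sets $\{q_{ij,s}>0\}$, together with the $B_i$, form a continuous family of balls indexed by $G$.

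By the convexity of $\psi$ we have $q_{ij,s}\le M_{ij}$, so these balls lie in $\Om_\delta$. Let $s(x)$ be the point of $[-1,1]$ nearest to $(q_i(x)-q_j(x))/\delta$. For $s=s(x)$, the functions $q_{ij,s}$ and $M_{ij}$ have the same value and the same gradient at $x$. In particular $\nabla M_{ij}\ne0$ where $M_{ij}=0$, so $\partial\Om_\delta$ is smooth.

For $x\in\Om_\delta$, let $\pi(x)$ be the vertex $i$ if $x$ lies only in $K_i$. If $x\in K_i\cap K_j$, let $\pi(x)$ be the point $s(x)$ of the edge $ij$. By \eqref{e:far}, the second formula is valid on all of $\Om_\delta\cap V$ when $V$ meets only $K_i$ and $K_j$. Thus $\pi$ is continuous, and $x\in B_{\pi(x)}$. It follows that $\Om_\delta=\bigcup_{t\in G}B_t$ is connected.

Finally, $\{B_i\}$ and $\{\operatorname{int}K_i\}$ are families of convex open sets with the same nerve $G$, and $B_i\subset\operatorname{int}K_i$. By the nerve theorem, the inclusion of the first union into the second induces an isomorphism between first homology groups, both isomorphic to $H_1(G;\mathbb Z_2)$. This inclusion factors through $\Om_\delta$, which proves the last assertion.
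\end{proof}

\subsection{Filling a domain with a chain of balls}

\begin{lem}\label{l:chain}
Let $D\subset\R^n$, $n\ge3$, be a bounded domain and let $\e>0$. There is a finite family of balls with closures in $D$ which satisfies (H3), whose graph is a path, and whose union covers $D$ up to a set of measure less than $\e$.
\end{lem}

\begin{proof}
By Vitali's covering theorem there are balls $U_1,\dots,U_m$, with pairwise disjoint closures contained in $D$, such that $|D\setminus\bigcup_iU_i|<\e$. The open set $W:=D\setminus\bigcup_i\ov{U_i}$ is connected. Since $n\ge3$, general position gives pairwise disjoint smooth embedded arcs $\gamma_1,\dots,\gamma_{m-1}$ with the following properties. The arc $\gamma_i$ joins $\partial U_i$ to $\partial U_{i+1}$, it lies in $W$ except for its endpoints, and near each endpoint it is a segment normal to the sphere.

Parametrize $\gamma_i$ by arclength on $[0,\ell_i]$. For a large integer $k$ put $h_i:=\ell_i/k$, and add to the family the balls
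\[
B\big(\gamma_i(jh_i),\tfrac23h_i\big),\qquad 0\le j\le k,\quad 1\le i\le m-1 .
\]
Consecutive centres on $\gamma_i$ are at distance at most $h_i$, so consecutive balls overlap. As $k\to\infty$, all other pairs of centres on $\gamma_i$ are at distance at least $(2-o(1))h_i$, so the corresponding closed balls are disjoint.

The balls with $j=0$ and $j=k$ overlap $U_i$ and $U_{i+1}$ respectively. For large $k$ no other added closed ball meets $\bigcup_i\ov{U_i}$, because the arcs leave the spheres along normal segments. Also for large $k$, the added closed balls lie in $D$, those on different arcs are disjoint, and each end ball meets only one of the $\ov{U_i}$. The enlarged family therefore satisfies (H3), and its graph is a path.
\end{proof}

\end{document}
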